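# A Blakers–Massey theorem for the loop space of a 2-category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Hoyo proved that the endomorphisms of an object $c$ of a connected 2-category $C$ model the loop space $\Omega_cBC$, provided that every arrow acts on $C(-,c)$ by a weak equivalence. We prove a two-sided quantitative theorem: the connectivities of the actions on $C(-,c)$ and on $C(c,-)$ add. It holds for every localization of an $\infty$-category, and it contains del Hoyo's theorem, Quillen's Theorem B and the classical Blakers–Massey theorem. For loop spaces we find the sharp range and compute the error in a metastable range. We also give a necessary and sufficient condition for the endomorphisms to model the loop space, and determine the weakest hypothesis of del Hoyo's kind.

## 1. Introduction

Taking nerves of hom-categories turns a small 2-category into a simplicial category, hence into an $\infty$-category. We therefore let $C$ be any small $\infty$-category, with mapping spaces $C(x,y)$ and classifying space $BC$. For a 2-category these are the classifying spaces of the hom-categories and the space $B_2C$ of [dH]. Fix an object $c$, put $M=C(c,c)$, and let
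$$\lambda\colon M\longrightarrow \Omega_cBC$$
be the canonical map. A map is *$n$-connected* if its homotopy fibres are $(n-1)$-connected. Thus every map is $(-1)$-connected, and the $\infty$-connected maps are the equivalences.

### Known results

The main theorem of [dH, §8] states that $\lambda$ is an equivalence for a connected 2-category satisfying

> **(Q)** for every arrow $f\colon a\to b$, the map $f^*\colon C(b,c)\to C(a,c)$ is an equivalence.

Del Hoyo deduces this from Quillen's Theorem B [Q], and observes that (Q) is not necessary.

Theorem B has been extended to 2-categories and bicategories [Ce, CCH] and to homotopy pullbacks [BK]. Ara [Ar] proved both Theorem B and the loop space theorem, under (Q), for strict $\infty$-categories. Versions for actions by homology equivalences are due to McDuff–Segal [MS] and Tillmann [Ti]. The most general result of this kind that I know is due to Moerdijk and Nuiten [MN]. It implies that if all $f^*$ are equivalences for a Bousfield localization of spaces, then so is $\lambda$. Each of these theorems uses an action on one side only.

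Mapping spaces in a localization $C[W^{-1}]$ also have general descriptions by zigzags of unbounded length, which shorten under a calculus of fractions [DK, AC, SW]. For pushouts of spaces, Wärn [W] used a zigzag construction to reprove the generalized Blakers–Massey theorem of [ABFJ].

### New results

**Theorem A.** *Let $W$ be any set of arrows of $C$, let $x,y$ be objects, and let $-1\le k,l\le\infty$. Suppose that for every $f\colon a\to b$ in $W$,*
$$f^*\colon C(b,y)\to C(a,y)\ \text{ is $k$-connected},\qquad f_*\colon C(x,a)\to C(x,b)\ \text{ is $l$-connected}.$$
*Then $C(x,y)\to C[W^{-1}](x,y)$ is $(k+l+1)$-connected. This range is sharp for all finite $k,l$.*

Del Hoyo's theorem is the case in which $W$ consists of all arrows, $x=y=c$, $k=\infty$ and $l=-1$. We prove Theorem A for arbitrary saturated classes of maps (Theorem 3.1).

For loop spaces more is true. Consider the homotopy orbit spaces and their join:
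$$E(z)=C(c,z)_{hM},\qquad F(z)=C(z,c)_{hM},\qquad J(z,z')=E(z)*F(z').$$
Let $\mathrm{Tw}\,C$ be the twisted arrow category, whose objects are the arrows $z\to z'$ of $C$.

**Theorem B.** *Let $C$ be connected and let $k,l\ge0$ be integers. Suppose that every arrow acts on $C(-,c)$ by a $k$-connected map and on $C(c,-)$ by an $l$-connected map.*

1. *The map $\lambda$ is $(k+l+2)$-connected. This is sharp for all $k,l$, already for finite 2-categories with two objects.*
2. *The first obstruction is*
$$\pi_{k+l+3}(\Omega_cBC,M)\cong\Big(\bigoplus_z \mathbb Z[\pi_0C(c,z)]\otimes H_{l+1}E(z)\otimes H_{k+1}F(z)\Big)\Big/\sim,$$
*where $[fs]\otimes f_*\alpha\otimes\beta\sim[s]\otimes\alpha\otimes f^*\beta$ for all arrows $f$.*
3. *Put $K=\operatorname{colim}_{(z\to z')\in \mathrm{Tw}\,C}\,C(c,z)\times J(z,z')$. Then $\pi_i(\Omega_cBC,M)\cong\pi_iK$ for $1\le i\le k+2l+3$.*

Under these hypotheses, applying [MN] to Postnikov truncations shows that $\pi_i\lambda$ is bijective for $i\le\max(k,l)$. Theorem B extends this to $i\le k+l+1$.

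The next result assumes nothing about the actions. Let $\widetilde S_*$ denote augmented singular chains, so that $\widetilde H_{-1}(\emptyset)=\mathbb Z$. Let $\Pi(z)$ be the set of homotopy classes of paths from $c$ to $z$ in $BC$; it depends only on the homotopy category of $C$. Put
$$T_i=\operatorname{Tor}^C_i\big(\widetilde S_*F,\ \mathbb Z[\Pi]\otimes\widetilde S_*E\big).$$

**Theorem C.** *Let $C$ be connected and $1\le n\le\infty$. Then $\lambda$ is $n$-connected if and only if $\pi_0M\to\pi_1BC$ is bijective and $T_i=0$ for all $i<n$. In that case, for finite $n$, we have $\pi_{n+1}(\Omega_cBC,M)\cong T_n$.*

Condition (Q) concerns only the mapping spaces at $c$. To make this precise, call $(C',c')$ a *modification* of $(C,c)$ if there is a functor $p\colon C'\to C$ with $pc'=c$ that induces equivalences
$$C'(c',w)\simeq C(c,pw),\qquad C'(w,c')\simeq C(pw,c)$$
for all $w$. Condition (Q) passes to modifications. We find the weakest sufficient condition that does so.

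**Theorem D.** *Suppose that $\pi_0M$ is a group, and let $1\le n\le\infty$. The following are equivalent.*

* **(a)** *Every modification of $(C,c)$ is connected, and its map $\lambda$ is $n$-connected.*
* **(b)** *For every object $z$, we have $\widetilde H_iJ(z,z)=0$ for $i\le n$, and the canonical map $J(z,z)\to BM$ of §4 is trivial on $\pi_1$. For every arrow $z\to z'$, we have $\widetilde H_iJ(z,z')=0$ for $i\le n-1$.*

*For $n=\infty$ they are also equivalent to:*

* **(c)** *For each prime field $\mathbb F$, at least one of the functors $C(-,c)$ and $C(c,-)$ has nonempty values and sends all arrows to $\mathbb F$-homology isomorphisms.*

The implication (c)$\Rightarrow$(a) can also be deduced from [MS, MN]. What is new in Theorem D is its converse, together with the case of finite $n$.

## 2. Preliminaries

All limits, colimits and Kan extensions are $\infty$-categorical [L], and tensor products of chain complexes are derived. Every space is $(-2)$-connected, and a space is $(-1)$-connected if it is nonempty. The join of an $r$-connected and an $s$-connected space is $(r+s+2)$-connected.

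For maps $u\colon A\to A'$ and $v\colon U\to V$, the *pushout product* is
$$u\,\square\,v\colon (A\times V)\sqcup_{A\times U}(A'\times U)\to A'\times V.$$
Its fibres are the joins of the fibres of $u$ and $v$. Hence $u\square v$ is $(k+l+1)$-connected if $u$ is $l$-connected and $v$ is $k$-connected.

A class of maps of spaces is *saturated* if it contains the equivalences and is closed under composition and under small colimits in the arrow category. The $n$-connected maps form a saturated class. So do the equivalences for any Bousfield localization.

**Lemma 2.1.** *Let $\mathcal L$ be saturated.*

1. *$\mathcal L$ is closed under cobase change and sequential composition.*
2. *If $v$ and $wv$ lie in $\mathcal L$, so does $w$.*
3. *If $v\in\mathcal L$, then $u\square v\in\mathcal L$ for every map $u$.*
4. *For any family of maps $u_\alpha$, the class $\{v: u_\alpha\square v\in\mathcal L\text{ for all }\alpha\}$ is saturated.*

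*Proof.* Write $v\colon U\to V$ and $u\colon A\to A'$.

(1) The cobase change of $v$ along $U\to U'$ is the pushout of $\mathrm{id}_{U'}\leftarrow\mathrm{id}_U\to v$ in the arrow category. A sequential composite is the colimit of its finite composites.

(2) The arrow $w$ is the pushout of $\mathrm{id}_V\leftarrow v\to wv$.

(3) The maps $A\times v$ and $A'\times v$ are colimits of constant diagrams with value $v$. The map $A'\times v$ is a cobase change of $A\times v$ followed by $u\square v$. Apply (1) and (2).

(4) The functor $u\square-$ preserves equivalences and colimits of arrows. Moreover, $u\square(wv)$ is a cobase change of $u\square v$ followed by $u\square w$. ∎

We orient $\mathrm{Tw}\,C$ so that $(z\to z')\mapsto(z,z')$ is a functor to $C\times C^{\mathrm{op}}$. For space-valued functors $X$ on $C^{\mathrm{op}}$ and $Y$ on $C$, the coend [Ha] is
$$X\otimes_CY=\operatorname*{colim}_{(z\to z')\in\mathrm{Tw}\,C}Y(z)\times X(z').$$
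Write $h_a=C(-,a)$ and $h^a=C(a,-)$. We use the following standard facts.

* **(T1)** The coend preserves colimits in each variable. We have $h_a\otimes_CY\simeq Y(a)$, $X\otimes_Ch^a\simeq X(a)$ and $*\otimes_CY\simeq\operatorname{colim}Y$. In particular $*\otimes_C*\simeq BC$.
* **(T2)** A functor $u\colon D\to C$ induces a natural map $\rho\colon u^*X\otimes_Du^*Y\to X\otimes_CY$. Together with the units of the left Kan extensions $u_!$, it gives equivalences $X_0\otimes_Du^*Y\simeq u_!X_0\otimes_CY$ and $u^*X\otimes_DY_0\simeq X\otimes_Cu_!Y_0$.
* **(T3)** If $C$ is presented by a simplicial category, the coend is the realization of the bar construction, whose $p$-th term is
$$\coprod_{z_0,\dots,z_p}Y(z_0)\times C(z_0,z_1)\times\dots\times C(z_{p-1},z_p)\times X(z_p).$$

The same definition and bar construction apply to functors with values in chain complexes. In that case $\operatorname{Tor}_i^C$ denotes the $i$-th homology of the coend.

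## 3. A Blakers–Massey theorem for localizations

**Theorem 3.1.** *Let $\gamma\colon C\to C[W^{-1}]$ be the localization at a set $W$ of arrows. Let $X$ and $Y$ be space-valued functors on $C^{\mathrm{op}}$ and $C$ respectively. Let $\mathcal L$ be a saturated class containing $Y(f)\,\square\,X(g)$ for all $f,g\in W$. Then $\mathcal L$ contains the canonical map*
$$\theta\colon X\otimes_CY\longrightarrow\gamma_!X\otimes_{C[W^{-1}]}\gamma_!Y.$$

The construction in Step 1 below is the classical orthogonal reflection construction [K]; compare [SW]. The use of pushout products follows [ABFJ] and [W].

*Proof.* By (T2), $\theta$ is obtained by applying $-\otimes_CY$ to the unit $X\to\gamma^*\gamma_!X$.

**Step 1: a model for the unit.** Let $f\colon a\to b$ be an arrow, and $h_f\colon h_a\to h_b$ the induced map. Let $Z$ be a presheaf and $v\colon U\to V$ a map of spaces. By the Yoneda lemma, a map from the source of $h_f\square v$ to $Z$ is the same as a map of arrows $v\to Z(f)$. An extension to the target $h_b\times V$ is the same as a factorization $v\to\mathrm{id}_V\to Z(f)$.

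Take $v=Z(f)$ and the identity map of this arrow. We obtain a map $D_f(Z)\to Z$, where $D_f(Z)$ is the source of $h_f\square Z(f)$. Define $Z^+$ by the pushout
$$
\begin{array}{ccc}
\coprod_{f\in W}D_f(Z)&\longrightarrow&Z\\
\big\downarrow&&\big\downarrow\\
\coprod_{(f\colon a\to b)\in W}h_b\times Z(a)&\longrightarrow&Z^+,
\end{array}\tag{3.1}
$$
whose left map is $\coprod_f h_f\square Z(f)$. By construction, for each $f\in W$ the map of arrows $Z(f)\to Z^+(f)$ factors through an identity arrow.

Put $X_0=X$, $X_{r+1}=X_r^+$ and $X_\infty=\operatorname{colim}_rX_r$. For $f\in W$, these factorizations exhibit $X_\infty(f)$ as a sequential colimit of identity arrows. So $X_\infty$ inverts $W$, and therefore $X_\infty\simeq\gamma^*\gamma_!X_\infty$.

The functor $\gamma_!$ preserves colimits and inverts each $h_f$ with $f\in W$. Hence it inverts the left map of (3.1), and so it inverts $X\to X_\infty$. Thus $X\to X_\infty$ is the unit.

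**Step 2: the hypothesis is preserved.** By Lemma 2.1(4), the class
$$\mathcal L'=\{v: Y(f)\square v\in\mathcal L\text{ for all }f\in W\}$$
is saturated. We claim that $X_r(g)\in\mathcal L'$ for all $r$ and all $g\in W$. For $r=0$ this is the hypothesis.

Assume the claim for $r$. Evaluating (3.1) at an object $z$ shows that $X_r(z)\to X_{r+1}(z)$ is a cobase change of
$$\coprod_{f\in W}C(z,f)\,\square\,X_r(f).$$
It lies in $\mathcal L'$ by Lemma 2.1(1) and (3). No assumption on the maps $C(z,f)$ is needed here.

Now let $g\colon a\to b$ lie in $W$. Both $X_r(b)\to X_{r+1}(b)$ and the composite $X_r(b)\to X_r(a)\to X_{r+1}(a)$ lie in $\mathcal L'$. By Lemma 2.1(2), so does $X_{r+1}(g)$. This proves the claim.

**Step 3.** Apply $-\otimes_CY$ to (3.1). By (T1), the map $X_r\otimes_CY\to X_{r+1}\otimes_CY$ is a cobase change of $\coprod_{f\in W}Y(f)\square X_r(f)$. It lies in $\mathcal L$ by Step 2. The map $\theta$ is the sequential composite of these maps. ∎

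Taking $X=h_y$, $Y=h^x$ and $\mathcal L$ the class of $(k+l+1)$-connected maps proves the estimate in Theorem A. Sharpness is shown in Example 3.3.

**Corollary 3.2 (two-sided form of Quillen's Theorem B).** *Let $u\colon A\to C$ and $v\colon A'\to C$ be functors. Suppose that for every arrow $z\to z'$ the map $B(u{\downarrow}z)\to B(u{\downarrow}z')$ is $l$-connected and the map $B(z'{\downarrow}v)\to B(z{\downarrow}v)$ is $k$-connected. Then*
$$B(u{\downarrow}v)\longrightarrow BA\times_{BC}BA'$$
*is $(k+l+1)$-connected.*

*Proof.* Let $W$ consist of all arrows, and take $Y=u_!*$ and $X=v_!*$. Then $Y(z)=B(u{\downarrow}z)$, $X(z)=B(z{\downarrow}v)$ and $X\otimes_CY\simeq B(u{\downarrow}v)$. The functors $\gamma_!Y$ and $\gamma_!X$ classify the maps $BA\to BC$ and $BA'\to BC$, so their coend is the pullback. ∎

The case $(k,l)=(\infty,-1)$ is the Barwick–Kan form of Quillen's theorem.

**Example 3.3 (the classical Blakers–Massey theorem).** Let $A\leftarrow R\to A'$ be a span of spaces whose legs are $p$-connected and $q$-connected respectively, with $p,q\ge0$. Let $C$ be its collage. It contains the $\infty$-groupoids $A$ and $A'$, the space $C(a,a')$ is the fibre of $R\to A\times A'$ over $(a,a')$, and there are no arrows from $A'$ to $A$. Inverting the arrows from $A$ to $A'$ gives the pushout $BC=A\sqcup_RA'$.

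Let $x\in A$, $y\in A'$ and $f\colon a\to a'$. The map $f_*\colon C(x,a)\to C(x,a')$ is a base change of the inclusion of the point $f$ in the fibre of $R\to A'$. So it is $(q-1)$-connected. Similarly $f^*$ is $(p-1)$-connected. Theorem A now says, fibrewise over $A\times A'$, that
$$R\to A\times_{BC}A'$$
is $(p+q-1)$-connected. This is the Blakers–Massey theorem.

For the two projections of $R=S^p\times S^q$, the map in Theorem A is $*\to\Omega S^{p+q+1}$, which is not $(p+q)$-connected. Thus Theorem A is sharp.

## 4. A join formula, and the proofs of Theorems B and C

For maps $\xi\colon X'\to X$ and $\upsilon\colon Y'\to Y$, write
$$\xi\,\square_C\,\upsilon\colon (X'\otimes_CY)\sqcup_{X'\otimes_CY'}(X\otimes_CY')\longrightarrow X\otimes_CY.$$
This is the colimit over $\mathrm{Tw}\,C$ of the arrows $\upsilon(z)\square\xi(z')$.

**Proposition 4.1.** *Let $\iota\colon D\to C$ be fully faithful, and let $\varepsilon_X\colon\iota_!\iota^*X\to X$ and $\varepsilon_Y\colon\iota_!\iota^*Y\to Y$ be the counits. Then $\varepsilon_X\square_C\varepsilon_Y$ is naturally equivalent to*
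$$\rho\colon\iota^*X\otimes_D\iota^*Y\to X\otimes_CY.$$

*Proof.* The two counits give a square of coends over $C$, and their restrictions give a square of coends over $D$. Since $\iota$ is fully faithful, $\iota^*\varepsilon_X$ and $\iota^*\varepsilon_Y$ are equivalences. So the square over $D$ is constant, with value $\iota^*X\otimes_D\iota^*Y$.

The map $\rho$ goes from the square over $D$ to the square over $C$. The units $\mathrm{id}\to\iota^*\iota_!$ are equivalences, so by (T2) the map $\rho$ is an equivalence whenever one argument is in the image of $\iota_!$. This covers the three corners that form the pushout. ∎

Now let $D$ be the full subcategory on $c$, and let $X$ and $Y$ be terminal. The counits are $F\to*$ and $E\to*$. For **every** pair $(C,c)$ we obtain an equivalence of arrows
$$\big(BM\to BC\big)\ \simeq\ \operatorname*{colim}_{(z\to z')\in\mathrm{Tw}\,C}\big(J(z,z')\to *\big).\tag{4.1}$$
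The point indexed by $z\to z'$ maps to $z\in BC$.

For $f\colon z\to z'$, let $\kappa_f\colon J(z,z')\to BM$ be the structure map of the colimit, and put $\kappa_z=\kappa_{\mathrm{id}_z}$. This is the canonical map in Theorem D. It restricts on $E(z)$ and $F(z)$ to the projections of the Borel constructions. Each $\kappa_f$ factors through $\kappa_z$, since there is a morphism $f\to\mathrm{id}_z$ in $\mathrm{Tw}\,C$.

The relative chain complex of $J(z,z')\to*$ is $\Sigma^2\,\widetilde S_*E(z)\otimes\widetilde S_*F(z')$. Chains with coefficients in a local system $\mathcal A$ on $BC$ preserve colimits of spaces over $BC$. Hence (4.1) gives
$$H_{i+2}(BC,BM;\mathcal A)\cong\operatorname{Tor}_i^C\big(\widetilde S_*F,\ \mathcal A\otimes\widetilde S_*E\big).\tag{4.2}$$

We recall one classical fact. If $\pi_0M$ is a group, then $M\simeq\Omega BM$, and $\lambda$ is obtained by looping $BM\to BC$.

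### Proof of Theorem C

Both conditions imply that $\pi_0M\to\pi_1BC$ is bijective, so assume this. Then $\pi_0M$ is a group, and $BM\to BC$ is an isomorphism on $\pi_1$. The map $\lambda$ is $n$-connected exactly when $BM\to BC$ is $(n+1)$-connected.

By (4.2) with $\mathcal A=\mathbb Z[\Pi]$, the group $T_i$ is the relative homology in degree $i+2$ of the pair of universal covers. The relative Hurewicz theorem gives the stated criterion, and also
$$\pi_{n+1}(\Omega_cBC,M)\cong\pi_{n+2}(BC,BM)\cong T_n.\qquad∎$$

### Proof of Theorem B

Put $n=k+l+2$.

**(1)** Each $f^*$ is surjective on $\pi_0$. So for an arrow $a\to b$, the space $C(a,c)$ is nonempty if and only if $C(b,c)$ is. Since $C$ is connected, all $C(z,c)$ are nonempty. Surjectivity for $f\in M$ shows that every element of $\pi_0M$ has a left inverse, so $\pi_0M$ is a group.

For $t\colon z\to c$, the map $t^*\colon M\to C(z,c)$ is a $k$-connected map of left $M$-spaces. Passing to homotopy orbits, $*\to F(z)$ is $k$-connected, so $F(z)$ is a $k$-connected space. Dually, $E(z)$ is $l$-connected.

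Thus every $J(z,z')$ is $n$-connected. By (4.1), $BM\to BC$ is a colimit of $(n+1)$-connected maps, and so is $(n+1)$-connected. Hence $\lambda$ is $n$-connected. Sharpness is shown in Example 5.2.

**(2)** Let $P(z)$ be the space of paths from $c$ to $z$ in $BC$. We claim that the natural map
$$\lambda_z\colon C(c,z)\to P(z)\quad\text{is $(l+1)$-connected.}\tag{4.3}$$
Choose $s\colon c\to z$ and $t\colon z\to c$. The map $s_*\colon M\to C(c,z)$ is $l$-connected, and $t_*s_*$ is an equivalence. Therefore $t_*$ is bijective on $\pi_i$ for $i\le l$ and surjective for all $i$. Up to the equivalence $P(z)\simeq P(c)$ given by $t$, we have $\lambda_z=\lambda t_*$. Since $n\ge l+1$, this proves (4.3). In particular $\Pi(z)=\pi_0C(c,z)$.

The homology of $\widetilde S_*E$ starts in degree $l+1$, and that of $\widetilde S_*F$ in degree $k+1$. By (T3), $T_n$ is the coequalizer of the two face maps from simplicial degree one to simplicial degree zero, taken on $H_n$. This coequalizer is the group displayed in (2). Now apply Theorem C.

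**(3)** Let $\Phi$ be the fibre of $BM\to BC$ over $c$, so that $\pi_i(\Omega_cBC,M)\cong\pi_i\Phi$ for $i\ge1$. Colimits of spaces are stable under base change. Hence (4.1) gives
$$\Phi\simeq\operatorname*{colim}_{\mathrm{Tw}\,C}P(z)\times J(z,z'),$$
and the maps $\lambda_z$ induce a map $K\to\Phi$.

The colimits over $\mathrm{Tw}\,C$ of $C(c,z)$ and of $P(z)$ are contractible. Indeed, the first is $*\otimes_Ch^c$, and the second is the fibre of the identity of $BC$. So $K\to*$ and $\Phi\to*$ are colimits of $(n+1)$-connected maps, and both spaces are simply connected.

The same contractibility lets us replace the chains of $J$ by its augmented chains in the relative complex:
$$S_*(\Phi,K)\simeq\operatorname*{colim}_{\mathrm{Tw}\,C}\ S_*\big(P(z),C(c,z)\big)\otimes\widetilde S_*J(z,z').$$
By (4.3), its homology vanishes below degree $(l+2)+(n+1)=k+2l+5$. Thus $K\to\Phi$ is $(k+2l+4)$-connected, which proves (3). ∎

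## 5. Test categories and examples

Let $M$ be a simplicial monoid and $I$ an ordinary small category. Suppose given:

* right $M$-simplicial sets $U_i$, covariant in $i\in I$, and free over $M$ in each simplicial degree;
* left $M$-simplicial sets $V_i$, contravariant in $i\in I$;
* $M$-biequivariant pairings $\langle-,-\rangle\colon V_i\times U_i\to M$ with $\langle\alpha^*v,u\rangle=\langle v,\alpha_*u\rangle$ for all arrows $\alpha$ of $I$.

Define a simplicial category $C'$, whose objects are $c$ and the objects of $I$, by
$$C'(c,c)=M,\quad C'(c,i)=U_i,\quad C'(i,c)=V_i,\quad C'(i,j)=I(i,j)\sqcup(U_j\times_MV_i).$$
Composition is determined by the actions and by $u\circ v=[u,v]$ and $v\circ u=\langle v,u\rangle$. Freeness ensures that $U_j\times_MV_i$ is the homotopy balanced product.

The following lemma is analogous to the description of a link in a poset as a join. For related results on Reedy categories, see [HRS].

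**Lemma 5.1.** *With $J$ formed in $C'$, the square*
$$
\begin{array}{ccc}
\operatorname{colim}_{(i\to j)\in\mathrm{Tw}\,I}J(i,j)&\longrightarrow&BI\\
\big\downarrow&&\big\downarrow\\
BM&\longrightarrow&BC'
\end{array}
$$
*is a pushout. Its left map is given by the maps $\kappa$.*

*Proof.* Let $e\colon I\to C'$ be the inclusion. We use the counits of Proposition 4.1 for the full subcategory on $c$. For functors $X,Y$ on $C'$, (T2) gives a map of arrows
$$e^*\varepsilon_X\,\square_I\,e^*\varepsilon_Y\longrightarrow\varepsilon_X\,\square_{C'}\,\varepsilon_Y.$$
We show that it is always a pushout square. The lemma is the case $X=Y=*$.

Both sides preserve colimits in $X$ and in $Y$, so we may assume $X=h_w$ and $Y=h^{w'}$. If $w=c$ or $w'=c$, then one counit is an equivalence. Both arrows are then equivalences, and the square is a pushout.

Otherwise $w,w'\in I$. The value of $\varepsilon_X$ at $i$ is the inclusion $U_w\times_MV_i\to C'(i,w)$. So $e^*\varepsilon_X$ is the coproduct of an identity and $\emptyset\to I(-,w)$, and similarly for $Y$. By (T1), the source arrow is therefore the coproduct of an equivalence and $\emptyset\to I(w',w)$.

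By Proposition 4.1, the target arrow is the inclusion $U_w\times_MV_{w'}\to C'(w',w)$. The summand $I(w',w)$ maps identically onto the complement of this inclusion. Hence the square is a pushout. ∎

If $M$ is trivial and $U,V$ are nerves of diagrams of categories, then $C'$ comes from a strict 2-category. In that case $E(i)=U_i$ and $F(i)=V_i$.

**Example 5.2 (sharpness of Theorem B).** Let $M$ and $I$ be trivial. Let $U\simeq S^{l+1}$ and $V\simeq S^{k+1}$ be nerves of finite posets. Any map between $k$-connected spaces is $k$-connected, so $C'$ satisfies the hypotheses of Theorem B. By Lemma 5.1,
$$BC'\simeq\Sigma(U*V)\simeq S^{k+l+4}.$$
Thus $\lambda\colon*\to\Omega S^{k+l+4}$ is not $(k+l+3)$-connected. This example is a higher analogue of a rectangular band, whose classifying space is a wedge of 2-spheres; see [St].

**Example 5.3 (an equivalence detected by Theorem C).** Let $M$ be trivial and let $I$ be the free monoid on one generator $t$. Let $t$ act with degree $a$ on $U\simeq S^{l+1}$ and with degree $b\ne a$ on $V\simeq S^{k+1}$, where $k,l\ge0$. The categories of simplices of the singular complexes give strict 2-categorical models.

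By Theorem B, $BC'$ is simply connected. By Lemma 5.1, its reduced chain complex is $\Sigma^2(\widetilde S_*V\otimes_I\widetilde S_*U)$. This coend is the cone of $1\otimes t-t\otimes1$ on $\widetilde S_*V\otimes\widetilde S_*U$. So $T_{k+l+2}\cong\mathbb Z/(a-b)$, and all other $T_i$ vanish.

Hence $\lambda$ is an equivalence exactly when $|a-b|=1$. In all these examples both (Q) and its dual fail, even in homology with any nonzero coefficients.

## 6. Proof of Theorem D

Since $\pi_0M$ is a group, (a) says that $BM\to BC'$ is $(n+1)$-connected for every modification $C'$. The functor $p$ of a modification identifies its spaces $E,F,J$ and its maps $\kappa$ with those of $C$ at the image objects.

**(b)$\Rightarrow$(a).** Condition (b) passes to modifications, so it suffices to treat $C$ itself. Since $n\ge1$, all the spaces $J(z,z')$ occurring in (4.1) are connected. Thus $BM\to BC$ is 1-connected, and in particular $C$ is connected.

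Next we show that $BM\to BC$ is injective on $\pi_1$. Put $\pi=\pi_0M$. For a connected space $J$, the map $B\pi\to\operatorname{Map}(J,B\pi)$ is an equivalence onto the component of maps that are trivial on $\pi_1$. Take the limit of these inclusions over the diagram (4.1). It follows that a map $BM\to B\pi$ extends over $BC$ as soon as its composite with each $\kappa_f$ is trivial on $\pi_1$. By (b) this applies to the canonical map $BM\to B\pi$, since $\kappa_f$ factors through $\kappa_z$. Hence $\pi_0M\to\pi_1BC$ is bijective.

Finally, compute $T_*$ by the bar construction (T3), using
$$\widetilde S_*J(z,z')\simeq\Sigma\,\widetilde S_*E(z)\otimes\widetilde S_*F(z').$$
By (b), the term of simplicial degree $0$ has no homology below degree $n$. A summand in simplicial degree $p\ge1$ vanishes unless there is an arrow $z_0\to z_p$, so these terms have no homology below degree $n-1$. Therefore $T_i=0$ for $i<n$, and Theorem C applies.

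**(a)$\Rightarrow$(b).** Present $C$ by a simplicial category. Let $I$ be $[0]$ or $[1]$, and let $i\mapsto z_i$ be a functor $I\to C$. Apply the construction of §5 to
$$U_i=B\big(C(c,z_i),M,M\big),\qquad V_i=C(z_i,c).$$
Here $U_i$ is the diagonal of the bar resolution, which is free over $M$ in each degree. The pairing is given by the weak equivalence $U_i\to C(c,z_i)$ followed by composition. The evident functor $C'\to C$ makes $C'$ a modification.

For $I=[0]$ and $z_0=z$, Lemma 5.1 identifies $BC'$ with the mapping cone of $\kappa_z$. Hence
$$\widetilde H_iJ(z,z)\cong H_{i+1}(BC',BM)=0\qquad(i\le n).$$
Moreover, $\kappa_z$ becomes null in $BC'$, and $BM\to BC'$ is injective on $\pi_1$. So $\kappa_z$ is trivial on $\pi_1$.

For $I=[1]$ mapping to an arrow $z\to z'$, Lemma 5.1 identifies $BC'$ with the mapping cone of a map
$$Z=J(z,z)\sqcup_{J(z,z')}J(z',z')\longrightarrow BM.$$
Thus $\widetilde H_iZ=0$ for $i\le n$. The exact sequence
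$$\widetilde H_{i+1}Z\to\widetilde H_iJ(z,z')\to\widetilde H_iJ(z,z)\oplus\widetilde H_iJ(z',z')$$
gives $\widetilde H_iJ(z,z')=0$ for $i\le n-1$.

From now on let $n=\infty$.

**(c)$\Rightarrow$(b).** Fix a prime field $\mathbb F$. By symmetry, suppose that (c) holds for $C(-,c)$. For $t\colon z\to c$, the $M$-map $t^*\colon M\to C(z,c)$ is an $\mathbb F$-homology isomorphism. Taking homotopy orbits shows that $F(z)$ is $\mathbb F$-acyclic, and hence so is every $J(z,z')$. As this conclusion holds for all prime fields, every $J(z,z')$ is acyclic over $\mathbb Z$.

It remains to consider $\kappa_z$. If $E(z)$ and $F(z)$ are both nonempty, then $J(z,z)\simeq\Sigma(E(z)\wedge F(z))$. Its fundamental group is free and perfect, hence trivial.

Otherwise, say $E(z)=\emptyset$. Then $J(z,z)=F(z)$, and (c) must hold for $C(-,c)$. So $t^*\colon\pi_0M\to\pi_0C(z,c)$ is bijective. The exact sequence of the fibration $C(z,c)\to F(z)\to BM$ now shows that $\kappa_z$ is trivial on $\pi_1$.

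**(b)$\Rightarrow$(c).** Fix $\mathbb F$. By the Künneth formula, for each arrow $z\to z'$ at least one of $E(z)$ and $F(z')$ is $\mathbb F$-acyclic.

Suppose there are objects $z,z'$ such that neither $E(z)$ nor $F(z')$ is $\mathbb F$-acyclic. The identity arrows show that $F(z)$ and $E(z')$ are $\mathbb F$-acyclic, hence nonempty. This gives an arrow $z\to c\to z'$, a contradiction. So either all $E(z)$ or all $F(z)$ are $\mathbb F$-acyclic. By symmetry assume the latter. In particular, all $C(z,c)$ are nonempty.

By (a), $BM\to BC$ is an equivalence. By (4.1), $\kappa_z$ is then nullhomotopic, and so is its restriction $F(z)\to BM$. The fibre of this restriction is $C(z,c)$. For $t\colon z\to c$, the map $t^*\colon M\to C(z,c)$ is induced on fibres over $BM$ by a point $*\to F(z)$. It is therefore equivalent to $M\times*\to M\times F(z)$, which is an $\mathbb F$-homology isomorphism.

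For an arbitrary arrow $f\colon a\to b$, choose $t\colon b\to c$. The relation $f^*t^*=(tf)^*$ shows that $f^*$ is an $\mathbb F$-homology isomorphism too. ∎
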